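\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{On a Question of Arratia, Bollob\'as and Sorkin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\SP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\Coeff}{\mathrm{Coeff}}
\newcommand{\Trails}{\mathrm{Trails}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
In 2004, Arratia, Bollob\'as and Sorkin asked whether, for fixed $k>1$, the partitions of a digraph into $k$ circuits can be counted in polynomial time, at least when every in-degree and out-degree is two. For $k=1$ this is done by the BEST theorem. We prove that the problem is \SP-complete for every $k>1$, even for planar digraphs. This is one case of a classification of all the Taylor coefficients of the circuit partition polynomial at all algebraic points: five are computable in polynomial time and the rest are \SP-hard. The proof joins a sparse digraph to a single vertex of large degree, and shows that the first coefficient beyond the BEST theorem then counts pairs of disjoint paths. The same method determines which counts of trails with prescribed ends are tractable. In particular, partitions into three such trails are easy to count and partitions into four are hard.
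\end{abstract}

\section{Introduction}\label{sec:intro}

Let $r_k(D)$ be the number of ways to partition the arcs of a digraph $D$ into $k$ circuits. (Terminology is collected in Section~\ref{sec:background}.) Then $r_1(D)$ is the number of Euler circuits, and the BEST theorem~\cite{AEB,TS} expresses it in terms of a determinant. Our subject is the following question, which Arratia, Bollob\'as and Sorkin~\cite{ABS} included among the open problems in their paper on the interlace polynomial.

\begin{question}\label{q:abs}
Let $k>1$. Can the partitions into $k$ circuits be counted in polynomial time for graphs, for digraphs, or at least for $2$-in $2$-out digraphs?
\end{question}

For undirected graphs the matter was settled by Brightwell and Winkler~\cite{BW}. They showed that counting Euler circuits is \SP-complete, and the case of $k$ circuits follows by adding $k-1$ disjoint cycles. Ge and \v{S}tefankovi\v{c}~\cite{GS} extended their theorem to planar $4$-regular graphs, and Whistler~\cite{Whistler} has recently proved the analogous result for spanning quasi-trees of ribbon graphs. In all of these settings the difficulty is already present when $k=1$, so they give no information about digraphs.

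The usual source of hardness for the \emph{circuit partition polynomial}
\[ r(D;x)=\sum_k r_k(D)x^k \]
is Martin's identity, which equates its values on medial digraphs with values of the Tutte polynomial of planar graphs. Bl\"aser and Hoffmann~\cite{BlH} use this route for the interlace polynomial, and Mertens and Moore~\cite{MM} use it for the fermionant. It cannot answer Question~\ref{q:abs}. If $D$ is the medial digraph of a connected plane graph $G$, then $r_2(D)$ is the number of spanning forests of $G$ with two components plus the corresponding number for the dual of $G$, and both can be found in polynomial time~\cite{LC}.

We take a different route, and it costs little more to treat the expansion of $r(D;x)$ about an arbitrary point. Write
\[ r(D;x)=\sum_{k\geq 0} c_k(D;a)\,(x-a)^k. \]

\begin{definition}
For an algebraic number $a$ and an integer $k\geq 0$, let $\Coeff(a,k)$ be the problem of computing $c_k(D;a)$ for a connected $2$-in $2$-out digraph $D$. Put
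\[ \nu(0)=2,\qquad \nu(1)=\nu(-1)=\nu(-2)=1, \]
and put $\nu(a)=0$ for all other $a$.
\end{definition}

The five problems with $k<\nu(a)$ are known to be easy. Our main result is that there are no other easy cases, unless every problem in \SP{} is easy.

\begin{theorem}\label{thm:main}
The problem $\Coeff(a,k)$ can be solved in polynomial time if $k<\nu(a)$, and is \SP-hard if $k\geq\nu(a)$. When $a\neq-1$, the hardness holds for planar digraphs.
\end{theorem}

Since $r_k(D)=c_k(D;0)$, it follows that counting partitions into $k$ circuits is \SP-complete for each $k\geq2$, even for planar $2$-in $2$-out digraphs. So the answer to every part of Question~\ref{q:abs} is no, unless $\mathrm{FP}=\SP$. In Section~\ref{sec:trails} we prove a similar dichotomy for partitions into trails with prescribed ends.

\section{Background}\label{sec:background}

Digraphs are finite and may have loops and parallel arcs, and connectivity refers to the underlying graph. Paths, cycles and trails are directed. A \emph{circuit} is a closed trail, taken up to cyclic shift. A digraph is \emph{balanced} if in-degree equals out-degree at each vertex, and we call the common value the \emph{degree} of the vertex. A \emph{$2$-in $2$-out digraph} is a non-empty balanced digraph in which every degree is two.

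A \emph{transition} at a vertex is a bijection from the arcs entering it to the arcs leaving it. A \emph{transition system} consists of a transition at each vertex. Following the transitions splits the arcs into circuits, and every partition into circuits comes from exactly one transition system.

We also need digraphs with loose ends. An \emph{$m$-pole} has $m$ numbered \emph{inputs}, which are arcs with no tail, and $m$ numbered \emph{outputs}, which are arcs with no head. An arc may be both. We require every vertex to be balanced when these arcs are counted. A transition system $T$ of an $m$-pole $X$ splits the arcs into $c(T)$ circuits and $m$ trails, the trail from input $i$ ending at output $\pi_T(i)$. The \emph{signature} of $X$ is
\[ s(X)=\sum_T x^{c(T)}\pi_T\in\Z[x][S_m]. \]
For $m=0$ this is $r(X;x)$. Joining poles in series multiplies their signatures. If $X$ is part of a larger pole, then the signature of the whole depends $\Z[x]$-linearly on $s(X)$.

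All reductions are polynomial-time Turing reductions. Elements of $\Q(a)$ are given by their rational coordinates in a fixed basis. Our starting point is Valiant's theorem~\cite{Valiant} that computing the permanent of a $0$--$1$ matrix is \SP-hard.

An \emph{anticircuit} of a $2$-in $2$-out digraph is one of the closed undirected walks obtained by pairing, at each vertex, the two entering arcs with each other and the two leaving arcs with each other. The next two identities are due to Martin~\cite{Martin}; see also~\cite{ABS,LV}.

\begin{theorem}\label{thm:martin}
\begin{enumerate}
\item If a $2$-in $2$-out digraph $D$ has $n$ vertices and $b$ anticircuits, then $r(D;-2)=(-1)^n(-2)^b$.
\item Let $G$ be a connected plane graph with at least one edge and with Tutte polynomial $T(G;x,y)$. Let $D$ be its medial graph, oriented so that entering and leaving arcs alternate around each vertex. Then $r(D;x)=x\,T(G;x+1,x+1)$.
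\end{enumerate}
\end{theorem}

This accounts for one of the five easy cases. For the others, $r(D;0)=0$ and $r(D;1)=2^n$, and $c_1(D;0)$ is given by the BEST theorem. Finally $r(D;-1)=0$, because changing the transition at a fixed vertex changes the number of circuits by one.

We use the following part of Vertigan's classification of the Tutte plane.

\begin{theorem}[\cite{Vertigan}]\label{thm:vertigan}
If $y$ is algebraic and $y\notin\{-1,0,1,2,1\pm\sqrt2\}$, then computing $T(G;y,y)$ for planar graphs $G$ is \SP-hard.
\end{theorem}

Call the six numbers $0$, $1$, $-1$, $-2$, $\sqrt2$ and $-\sqrt2$ \emph{exceptional}. Theorems~\ref{thm:martin} and~\ref{thm:vertigan} show that $\Coeff(a,0)$ is \SP-hard for planar digraphs whenever $a$ is not exceptional. Hardness also passes from one coefficient to the later ones.

\begin{lemma}\label{lem:lower}
With an oracle for $\Coeff(a,k)$, one can compute $r(D;x)$ modulo $(x-a)^{k+1}$ in polynomial time. If $D$ is planar, then so is every query.
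\end{lemma}

\begin{proof}
Subdividing an arc and placing a loop at the new vertex multiplies $r(D;x)$ by $x+1$. Let $D_t$ be the result of doing this $t$ times. For $0\leq t\leq k$ we have
\[ c_k(D_t;a)=\sum_{i=0}^{t}\binom ti (a+1)^{t-i}c_{k-i}(D;a). \]
The term $i=t$ has coefficient $1$, so these equations determine $c_k(D;a)$, $c_{k-1}(D;a),\ldots,c_0(D;a)$ in turn.
\end{proof}

It therefore remains to study $\Coeff(a,\nu(a))$ for the six exceptional values of $a$.

\section{Cycles and linkages in thin digraphs}\label{sec:thin}

A digraph is \emph{thin} if at each vertex the in-degree and the out-degree are at most two, and are not both equal to two. In a thin digraph, any set of arc-disjoint circuits is a set of vertex-disjoint cycles. For a thin digraph $G$, define
\[ Z(G;y,z)=\sum_{\mathcal C} y^{|\mathcal C|}z^{v(\mathcal C)}. \]
Here $\mathcal C$ ranges over all sets of vertex-disjoint cycles, including the empty set, and $v(\mathcal C)$ is the number of vertices they cover. If $K$ is the adjacency matrix of $G$, then
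\begin{equation}\label{eq:det}
Z(G;-1,z)=\det(I-zK).
\end{equation}
For other non-zero $y$, sums of this kind are known to be hard to compute~\cite{dRA,MM,Valiant}. What we need for Question~\ref{q:abs} is the hardness of the \emph{derivative} in $y$ at the easy point $y=-1$. We get it by isolating pairs of disjoint paths.

A \emph{terminal digraph} is a thin digraph with four distinct vertices $s_1,s_2,t_1,t_2$, each incident with a single arc, such that $s_1,s_2$ are sources and $t_1,t_2$ are sinks. A \emph{straight linkage} is a pair of vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$. A \emph{crossed linkage} is defined in the same way with $t_1$ and $t_2$ exchanged. Let
\[ A(G;y,z)=\sum_{(P_1,P_2,\mathcal C)} y^{|\mathcal C|}z^{|V(P_1)|+|V(P_2)|+v(\mathcal C)}, \]
where $(P_1,P_2)$ is a straight linkage and $\mathcal C$ is a set of cycles that are vertex-disjoint from each other and from both paths. Let $B(G;y,z)$ be the corresponding sum for crossed linkages.

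The idea of separating the ways to pair four terminals by combining sums over cycles is familiar from the work of Bj\"orklund and Husfeldt~\cite{BjH} on undirected graphs.

\begin{lemma}\label{lem:close}
Let $G$ be a terminal digraph. Each of $y^2A+yB$ and $yA+y^2B$ is a signed sum of four polynomials $Z(H;y,z)$, where each $H$ is a thin digraph obtained by adding at most two arcs to $G$.
\end{lemma}

\begin{proof}
Add the arcs $e=t_1s_1$ and $f=t_2s_2$. The terms of $Z(G+e+f)$ that use both new arcs sum to
\[ Z(G+e+f)-Z(G+e)-Z(G+f)+Z(G). \]
The new arcs close a straight linkage into two cycles and a crossed linkage into one, so this sum equals $y^2A+yB$. Adding $t_1s_2$ and $t_2s_1$ instead gives $yA+y^2B$.
\end{proof}

We shall combine these two polynomials using the identity
\begin{equation}\label{eq:isolate}
y\,(y^2A+yB)-(yA+y^2B)=(y^3-y)A.
\end{equation}
Note that the factor $y^3-y$ has only a simple zero at $y=-1$.

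The next proof is a counting version of the argument of Fortune, Hopcroft and Wyllie~\cite{FHW} that finding two disjoint paths in a digraph is NP-complete. The switch in it is theirs, with some vertices suppressed.

\begin{proposition}\label{prop:linkage}
For every fixed algebraic number $y_0$, it is \SP-hard to compute the polynomial $A(G;y_0,z)$ for terminal digraphs $G$.
\end{proposition}

\begin{proof}
Let $W$ be an $n\times n$ matrix of zeros and ones, with column sums $\gamma_1,\ldots,\gamma_n$. We may assume that no row or column is zero and that some $\gamma_j$ exceeds one, since otherwise the permanent is easily found. Call a position of $W$ containing a one a \emph{cell}.

A \emph{switch} has ten vertices $p,p',q,q',u_0,u_1,v_0,v_1,w_0,w_1$. For $i\in\{0,1\}$ it has the arcs
\[ q\to v_i\to u_i\to q',\qquad p\to u_i\to w_{1-i}\to p',\qquad w_i\to v_i. \]
The arc $w_iv_i$ is called \emph{lane $i$}. Arcs from outside will enter a switch only at $p,q,w_0,w_1$, and will leave it only from $p',q',v_0,v_1$.

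Take one switch for each unordered pair of distinct cells in the same column, and assign its two lanes to the two cells. Number the switches $1,\ldots,N$. Add the four terminals, further vertices $g_0,\ldots,g_n$, and the arcs
\[ s_1p_1,\quad p'_Ng_0,\quad g_nt_1,\quad s_2q_N,\quad q'_1t_2,
   \qquad p'_jp_{j+1},\quad q'_{j+1}q_j\quad(1\leq j<N). \]
For each cell in row $i$, add a \emph{route} from $g_{i-1}$ to $g_i$. This is a path that visits one new vertex of its own and then runs through all the lanes assigned to the cell, in some order, joined by new arcs.

Let $(P_1,P_2)$ be a straight linkage, and consider a switch with $p$ on $P_1$ and $q'$ on $P_2$. The predecessor of $q'$ on $P_2$ is $u_i$ for some $i$, and so the successor of $p$ on $P_1$ is $u_{1-i}$. Disjointness now forces four further steps.
\begin{itemize}
\item The in-neighbours of $u_i$ are $p$ and $v_i$, so its predecessor is $v_i$.
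\item The out-neighbours of $u_{1-i}$ are $q'$ and $w_i$, so its successor is $w_i$.
\item The out-neighbours of $w_i$ are $v_i$ and $p'$, so its successor is $p'$.
\item The in-neighbours of $v_i$ are $w_i$ and $q$, so its predecessor is $q$.
\end{itemize}
Thus $P_1$ contains $p\,u_{1-i}\,w_i\,p'$ and $P_2$ contains $q\,v_i\,u_i\,q'$. We say that the switch is in \emph{state $i$}. The only part of it left unused by these two subpaths is lane $1-i$.

The first switch has $p$ on $P_1$ and $q'$ on $P_2$. Each $p'_j$ has one out-neighbour and each $q_j$ has one in-neighbour, so by induction the same holds for every switch. Hence the states determine $P_2$ and the part of $P_1$ up to $g_0$. The rest of $P_1$ consists of one route for each row, using only unused lanes, followed by the arc $g_nt_1$. Conversely, any such choice of states and routes is a straight linkage.

Two cells in one column cannot both be chosen, as their routes need both lanes of one switch. So the chosen cells form a term of the permanent. The routes of any such term use $\ell=\sum_j(\gamma_j-1)$ lanes, which lie in different switches. This fixes the states of $\ell$ switches and leaves the others free. It follows that there are $2^{N-\ell}\operatorname{per}W$ straight linkages, all with the same number of vertices.

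To make the digraph thin, choose $d\geq1$ least such that $2^d$ bounds every in-degree and out-degree. Replace each non-terminal vertex by a complete binary in-tree and a complete binary out-tree, both of depth $d$, with an arc from the root of the first to the root of the second. Attach the old arcs to distinct leaves. A path through this gadget must use the central arc, is determined by its ends, and has $2d+2$ vertices. So the resulting terminal digraph $G$ has the same number of straight linkages, and they still have equal size.

A term of $A(G;y_0,z)$ with $\mathcal C\neq\emptyset$ has larger degree in $z$ than a term with $\mathcal C=\emptyset$. Therefore $A(G;y_0,z)$ is zero if $\operatorname{per}W=0$, and otherwise its lowest non-zero coefficient is $2^{N-\ell}\operatorname{per}W$.
\end{proof}

\section{The hub}\label{sec:hub}

In this section we express $Z$ in terms of circuit partitions. We first allow one vertex of large degree, and then show how to dispense with it.

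Let $G$ be a thin digraph with $n$ vertices. Form a balanced digraph $\widehat G$ by adding a vertex $h$, the \emph{hub}, together with enough arcs to and from $h$ to give every vertex of $G$ degree two. Every vertex of $G$ is adjacent to $h$, so $\widehat G$ is connected and the degree $M$ of $h$ is at least $n/2$.

\begin{lemma}\label{lem:hub}
With this notation,
\[ r(\widehat G;x)=2^n\,x(x+1)\cdots(x+M-1)\,Z(G;x-1,\tfrac12). \]
\end{lemma}

\begin{proof}
Fix a choice $T$ of transitions at the vertices of $G$. It splits the arcs of $\widehat G$ into $c(T)$ circuits lying in $G$ and $M$ trails from $h$ to $h$. The transitions at $h$ correspond to the permutations of these trails, and each cycle of the permutation gives one more circuit. The generating function for $S_M$ by number of cycles is $x(x+1)\cdots(x+M-1)$. So it suffices to show that $\sum_Tx^{c(T)}=2^nZ(G;x-1,\frac12)$.

Write $x^{c(T)}=\sum_{\mathcal C}(x-1)^{|\mathcal C|}$, where $\mathcal C$ ranges over the subsets of the $c(T)$ circuits. As $G$ is thin, each $\mathcal C$ is a set of vertex-disjoint cycles. A given set $\mathcal C$ of this kind prescribes the transition at each vertex it covers and nowhere else, so it arises from exactly $2^{n-v(\mathcal C)}$ choices of $T$.
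\end{proof}

We replace the hub by a network that shuffles its arcs almost uniformly. Ge and \v{S}tefankovi\v{c}~\cite{GS} used such a network, with a mixing estimate of Wilson~\cite{Wilson}, to give an approximation-preserving reduction. We shall make the error exponentially small and then remove it by rounding. A crude estimate is enough, so we include one. For $\xi\in\Q[x][S_m]$, let $\|\xi\|_1$ be the sum of the absolute values of its rational coefficients.

\begin{lemma}\label{lem:shuffle}
Let $X$ be an $m$-pole with $n$ vertices of degree two and one further vertex $h$ of degree $M\geq2$, and let $p$ be a positive integer. In time polynomial in $m$, $n$, $M$ and $p$, one can construct an $m$-pole $X'$ with all degrees two and a rational number $\kappa$ such that
\[ \|\kappa\,s(X')-s(X)\|_1\leq2^{-p}. \]
Moreover, $s(X')$ has the same degree in $x$ as $s(X)$ or less, and $X'$ is connected if $X$ is.
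\end{lemma}

\begin{proof}
Take $M$ parallel directed lines. A \emph{round} consists of $M-1$ vertices in succession, the $i$th of which is a meeting point of lines $i$ and $i+1$. Let $X'$ be obtained by replacing $h$ with $L$ rounds in series. This network is connected and has no cycles. Its signature is $2^{L(M-1)}\mu$, where
\[ \mu=(e_{M-1}\cdots e_1)^L,\qquad e_i=\tfrac12(1+\tau_i), \]
and $\tau_i$ is the transposition $(i\;\,i+1)$.

Give $\mathbb R[S_M]$ the Euclidean norm $\|\cdot\|_2$ in which the permutations are orthonormal, and let $u=\frac1{M!}\sum_\pi\pi$. Left multiplication by $e_i$ is an orthogonal projection that fixes $u$. Let $v_0$ be a unit vector orthogonal to $u$, put $v_i=e_iv_{i-1}$, and let
\[ \delta=1-\|v_{M-1}\|_2^2=\sum_{i=1}^{M-1}\|v_i-v_{i-1}\|_2^2. \]
By the Cauchy--Schwarz inequality, $\|v_0-v_i\|_2\leq\sqrt{M\delta}$. Since $\tau_iv_i=v_i$, we get $\|\tau_iv_0-v_0\|_2\leq2\sqrt{M\delta}$. Every permutation $\pi$ is a product of at most $M^2/2$ of the $\tau_i$, so $\|\pi v_0-v_0\|_2\leq M^2\sqrt{M\delta}$. The average of $\pi v_0$ over all $\pi$ is zero, and hence $\delta\geq M^{-5}$. Applying this bound $L$ times, starting from the vector $1-u$, gives
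\[ \|\mu-u\|_2\leq(1-M^{-5})^{L/2}. \]

Now let $T$ range over the $2^n$ choices of transitions away from $h$. Let $w(T,\pi)$ be the term of $s(X)$ given by $T$ and the transition $\pi$ at $h$. If $\mu_\pi$ is the coefficient of $\pi$ in $\mu$, then
\[ s(X)=\sum_{T,\pi}w(T,\pi),\qquad s(X')=2^{L(M-1)}\sum_{T,\pi}\mu_\pi\,w(T,\pi). \]
This proves the claim about degrees. With $\kappa=M!\,2^{-L(M-1)}$ we obtain
\[ \|\kappa\,s(X')-s(X)\|_1\leq2^nM!\,\|\mu-u\|_1\leq2^n(M!)^{3/2}(1-M^{-5})^{L/2}. \]
The right side is at most $2^{-p}$ for some $L=O(M^5(n+p+M\log M))$.
\end{proof}

Put $\varepsilon(a)=1$ for $a\in\{0,-1,-2\}$, and $\varepsilon(a)=0$ for the other three exceptional values. When $M\geq3$, this is the order of vanishing of $x(x+1)\cdots(x+M-1)$ at $a$.

\begin{proposition}\label{prop:Z}
Let $a$ be exceptional and let $k\geq\varepsilon(a)$. With an oracle for $\Coeff(a,k)$, one can compute $Z(G;x-1,z)$ modulo $(x-a)^{k+1-\varepsilon(a)}$ in polynomial time, for any thin digraph $G$.
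\end{proposition}

\begin{proof}
By adding isolated vertices we may assume that $G$ has $n\geq6$ vertices, so that $M\geq3$. The polynomial $r(\widehat G;x)$ has integer coefficients, and its degree is at most the number $d$ of arcs of $\widehat G$. Apply Lemma~\ref{lem:shuffle} to $X=\widehat G$ with $p=2d+2$. By Lemma~\ref{lem:lower}, the oracle gives $c_i(X';a)$ for all $i\leq k$.

All these numbers lie in $\Z[\sqrt2]$, and we take coordinates in the basis $1,\sqrt2$. For $j\leq d$, the coordinates of $\binom ji a^{j-i}$ have absolute value at most $4^d$. So each coordinate of $\kappa\,c_i(X';a)$ is within $\frac14$ of the corresponding coordinate of $c_i(\widehat G;a)$, which is an integer. Rounding therefore gives $r(\widehat G;x)$ modulo $(x-a)^{k+1}$. By Lemma~\ref{lem:hub}, division then gives $Z(G;x-1,\frac12)$ modulo $(x-a)^{k+1-\varepsilon(a)}$.

Let $G^{(t)}$ be obtained from $G$ by replacing every arc with a path of $t$ arcs. It is thin, and
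\[ Z(G^{(t)};x-1,\tfrac12)=Z(G;x-1,2^{-t}). \]
As $Z(G;x-1,z)$ has degree at most $n$ in $z$, we recover it by interpolation from $t=1,\ldots,n+1$.
\end{proof}

\section{Main result}\label{sec:main}

We now combine the last two sections. After that, only planarity needs attention.

\begin{proposition}\label{prop:hard}
If $a$ is exceptional, then $\Coeff(a,\nu(a))$ is \SP-hard.
\end{proposition}

\begin{proof}
Let $\eta$ be the order of vanishing of $x(x-1)(x-2)$ at $a$. It is $1$ for $a\in\{0,1\}$ and $0$ for the other exceptional values. In all six cases
\[ \nu(a)=\varepsilon(a)+\eta. \]
By Proposition~\ref{prop:Z}, the oracle gives $Z(H;x-1,z)$ modulo $(x-a)^{\eta+1}$ for every thin digraph $H$. Let $G$ be a terminal digraph. By Lemma~\ref{lem:close} and~\eqref{eq:isolate}, with $y=x-1$, we can compute
\[ x(x-1)(x-2)\,A(G;x-1,z)\pmod{(x-a)^{\eta+1}}. \]
The coefficient of $(x-a)^\eta$ is a known non-zero multiple of $A(G;a-1,z)$. This polynomial is \SP-hard to compute by Proposition~\ref{prop:linkage}.
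\end{proof}

\begin{proposition}\label{prop:planar}
If $a$ is exceptional and $a\neq-1$, then $\Coeff(a,\nu(a))$ reduces to its restriction to planar digraphs.
\end{proposition}

\begin{proof}
Let $k=\nu(a)$. Draw $D$ in the plane with polynomially many crossings, say $N$, each a transversal crossing of two distinct arcs. A small disc around a crossing is a $2$-pole. Number its ends so that the crossing is the transposition $\tau\in S_2$, and so that the identity is the pairing of inputs with outputs that does not cross.

If the discs are replaced by $2$-poles with signatures $\xi_1,\ldots,\xi_N$, then the circuit partition polynomial of the result is a $\Q[x]$-multilinear function $R(\xi_1,\ldots,\xi_N)$. In particular $r(D;x)=R(\tau,\ldots,\tau)$.

A \emph{rung} is the $2$-pole formed by taking two parallel arcs, subdividing each once, and joining the two new vertices by a directed cycle of length two. It can be drawn inside a disc without crossings. Of its four transition systems, one gives the identity and a circuit, two give the identity alone, and one gives $\tau$. So its signature is
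\[ (x+2)+\tau=(x+3)e_++(x+1)e_-,\qquad\text{where } e_\pm=\tfrac12(1\pm\tau). \]
Let $D_t$ be obtained by replacing every crossing with $t\geq1$ rungs in series. This is a connected planar $2$-in $2$-out digraph. By Lemma~\ref{lem:lower}, we can compute $r(D_t;x)$ in the ring $\Lambda=\Q(a)[x]/(x-a)^{k+1}$.

First suppose that $a\in\{0,1,\pm\sqrt2\}$. Define
\[ F(w)=R(e_++we_-,\ldots,e_++we_-), \]
which has degree at most $N$ in $w$. Since $e_+$ and $e_-$ are orthogonal idempotents,
\[ r(D;x)=F(-1),\qquad r(D_t;x)=(x+3)^{tN}F(\theta^t),\qquad\text{where }\theta=\frac{x+1}{x+3}. \]
At $x=a$ we have $0<|\theta|<1$. So the differences between $\theta,\theta^2,\ldots,\theta^{N+1}$ are units of $\Lambda$, as is $x+3$. Lagrange interpolation in $\Lambda$ gives $F(-1)$, and hence $c_k(D;a)$.

Now suppose that $a=-2$, so that $k=1$. Let $E_i$ be the $2$-in $2$-out digraph obtained from $D$ by replacing the $i$th crossing with the identity. By multilinearity,
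\[ r(D_1;x)\equiv r(D;x)+(x+2)\sum_{i=1}^Nr(E_i;-2)\pmod{(x+2)^2}. \]
The sum is computed by Theorem~\ref{thm:martin}, so $c_1(D_1;-2)$ determines $c_1(D;-2)$.
\end{proof}

\begin{restated}
\emph{The problem $\Coeff(a,k)$ can be solved in polynomial time if $k<\nu(a)$, and is \SP-hard if $k\geq\nu(a)$. When $a\neq-1$, the hardness holds for planar digraphs.}
\end{restated}

\begin{proof}
The cases with $k<\nu(a)$ were dealt with in Section~\ref{sec:background}. By Lemma~\ref{lem:lower}, it suffices to prove hardness for $k=\nu(a)$. If $a$ is not exceptional, this follows from Theorems~\ref{thm:martin} and~\ref{thm:vertigan}. Otherwise it follows from Propositions~\ref{prop:hard} and~\ref{prop:planar}.
\end{proof}

Counting the transition systems with $k$ circuits is clearly in \SP. So the case $a=0$ answers Question~\ref{q:abs}.

\begin{corollary}\label{cor:abs}
For every fixed $k\geq2$, counting the partitions of a digraph into $k$ circuits is \SP-complete, even for connected planar $2$-in $2$-out digraphs.
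\end{corollary}

\begin{remark}
Let $H$ be the interlace graph of an Euler circuit of $D$; this is a circle graph. Its interlace polynomial satisfies $x\,q(H;1+x)=r(D;x)$ \cite[Theorem~24]{ABS}, so Theorem~\ref{thm:main} also classifies the Taylor coefficients of $q$ on circle graphs. This includes the evaluations at $1\pm\sqrt2$, which are not covered by~\cite{BlH}. By the subset expansion of $q$ in~\cite{AH}, $r_k(D)$ is the number of principal submatrices of the adjacency matrix of $H$ that have nullity $k-1$ over $GF(2)$. Thus for circle graphs the non-singular principal submatrices are easy to count, while those of any fixed positive nullity are hard.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} makes no claim about planar digraphs at $a=-1$. At this point the signature of a rung is a multiple of $e_+$, so the proof of Proposition~\ref{prop:planar} cannot recover a crossing.
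\end{remark}

\section{An extension to trails with prescribed ends}\label{sec:trails}

The BEST theorem also counts some partitions into open trails, and our method shows how far this goes. Fix $m\geq1$. For an $m$-pole $X$, let
\[ N(X)=\sum_{\pi\in S_m}N_\pi(X)\,\pi \]
be the value of $s(X)$ at $x=0$. Thus $N_\pi(X)$ is the number of partitions of the arcs into $m$ trails, the $i$th running from input $i$ to output $\pi(i)$. For a function $\phi\colon S_m\to\Q$, let $\Trails(\phi)$ be the problem of computing $\sum_\pi\phi(\pi)N_\pi(X)$ for an $m$-pole $X$ with all degrees two.

We refer to~\cite{Sagan} for the representation theory of $S_m$. The algebra $\Q[S_m]$ is a direct sum of matrix algebras, one for each partition $\lambda$ of $m$, and we write $\rho_\lambda$ for the corresponding representation. Say that $\phi$ \emph{involves} $\lambda$ if its linear extension is non-zero on that summand. A \emph{hook} is a partition of the form $(m-j,1^j)$.

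\begin{theorem}\label{thm:trails}
If $\phi$ involves only hooks, then $\Trails(\phi)$ can be solved in polynomial time. Otherwise it is \SP-hard.
\end{theorem}

\begin{proof}
Renumbering the inputs and outputs replaces $\phi$ by a translate $\pi\mapsto\phi(\alpha\pi\beta)$. The summands of $\Q[S_m]$ are pairwise non-isomorphic simple bimodules, so these translates span all the functions that involve only partitions involved in $\phi$. Hence solving $\Trails(\phi)$ is equivalent to computing $\rho_\lambda(N(X))$ for every $\lambda$ involved in $\phi$.

Let $\psi$ be the indicator function of the $m$-cycles. By the Murnaghan--Nakayama rule, it involves exactly the hooks. Join output $i$ of $X$ to input $i$, for each $i$, at a new vertex of degree one. Then $\sum_\pi\psi(\pi)N_\pi(X)$ is the number of Euler circuits of the resulting digraph, and the BEST theorem gives the first statement.

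Now suppose that $\phi$ involves a partition $\lambda$ that is not a hook. Then $m\geq4$, and by the branching rule the restriction of $\rho_\lambda$ to $S_4$ contains $\rho=\rho_{(2,2)}$. Given a $4$-pole $Y$ with all degrees two, add $m-4$ arcs that are both inputs and outputs. The oracle then gives $\rho(N(Y))$. In a suitable basis $\rho$ has integer entries. So by Lemma~\ref{lem:shuffle} and rounding, we may also allow $Y$ to have one vertex of larger degree.

Let $G$ be a terminal digraph with $n\geq6$ vertices, and let the hub $h$ of $\widehat G$ have degree $M$. For $i=1,2$, detach from $h$ one arc entering $s_i$ and one arc leaving $t_i$, and make them input $i$ and output $i$. Give $h$ two new inputs and two new outputs, numbered $3$ and $4$. Call the resulting $4$-pole $Y$.

Fix a choice $T$ of transitions at the vertices of $G$ that creates no circuit in $G$, and consider its total contribution to $N(Y)$ as the transition at $h$ varies. There are two cases.

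Suppose first that the trail from some input $i\in\{1,2\}$ reaches $h$. We may permute the arcs on which the trails from inputs $i$, $3$ and $4$ first enter $h$, so the contribution is invariant under all permutations of these three inputs. The restriction of $\rho$ to $S_3$ has no non-zero fixed vector. Hence $\rho$ annihilates the contribution.

Otherwise the trails from inputs $1$ and $2$ avoid $h$, and we call $T$ \emph{good}. These trails define a permutation $\pi\in\{1,(12)\}$, and there are $M-2$ trails from $h$ to $h$. A transition at $h$ that creates no circuit arranges the latter into two ordered lists, following inputs $3$ and $4$, and then matches the lists with outputs $3$ and $4$. So the contribution is $(M-1)!\,\pi\,(1+(34))$. Since $\rho((12))=\rho((34))$, its image under $\rho$ is the non-zero matrix $(M-1)!\,\rho(1+(34))$, whichever $\pi$ occurs.

It follows that $\rho(N(Y))$ determines the number of good choices $T$. As $G$ is thin, two trails from inputs $1$ and $2$ that avoid $h$ form a straight or crossed linkage, vertex-disjoint from any circuits in $G$. Expanding over subsets of the circuits as in Lemma~\ref{lem:hub}, now with $x=0$, shows that the number of good choices is
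\[ 2^n\bigl(A(G;-1,\tfrac12)+B(G;-1,\tfrac12)\bigr). \]
On the other hand, $A-B$ at $y=-1$ is a signed sum of four determinants, by Lemma~\ref{lem:close} and~\eqref{eq:det}. So we can compute $A(G;-1,\frac12)$.

Finally, a linkage and a set of cycles covering $v$ vertices in total have $v-2$ arcs. Replacing every arc by a path of $t$ arcs therefore gives
\[ A(G^{(t)};-1,\tfrac12)=2^{2t-2}A(G;-1,2^{-t}). \]
Interpolation yields $A(G;-1,z)$, and Proposition~\ref{prop:linkage} completes the proof.
\end{proof}

Every partition of $m\leq3$ is a hook, and the indicator function of a single permutation involves every partition of $m$. This gives our last result.

\begin{corollary}
Fix $\pi\in S_m$. For $m$-poles with all degrees two, $N_\pi(X)$ can be computed in polynomial time if $m\leq3$, and computing it is \SP-complete if $m\geq4$.
\end{corollary}

\end{document}
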